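# When is survey propagation belief propagation? An exact criterion over all finite-state Markov random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tu, Mao and Zhao defined weighted survey propagation (SP) for arbitrary constraint satisfaction problems. They determined when it agrees with a modified form of belief propagation (BP) on one particular Markov random field. We treat unmodified BP and all finite-state fields on the factor graph. For every instance and all weights, we give a necessary and sufficient condition for a linear reduction of weighted SP to BP. Under explicit nondegeneracy hypotheses, its failure also excludes nonlinear and discontinuous reductions. Finally, we classify the weights for which SP is BP on every instance: they are those obtained by intersecting with a random list.

## 1. Previous work and what is new

The best previous results known to me are these.

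- For k-SAT, ordinary SP is BP (Braunstein and Zecchina [2]). Maneva, Mossel and Wainwright [3] proved this for the family SP(γ), which interpolates between plain BP and SP.
- For general constraints, *unweighted* SP is BP on an auxiliary model whose states are pairs of messages. See Mézard and Montanari [4, Ch. 19]; the generality is already suggested in [2].
- Tu, Mao and Zhao [1] introduced weighted SP for general constraints, under the name weighted probabilistic token passing, together with one candidate field. For 3-colouring, they showed that BP on this field does not preserve the "state-decoupling" condition used in the reduction. Their main theorem [1, Theorem 5] concerns BP with this condition reimposed by hand at each step. It states that the modified algorithm equals weighted SP for all weights if and only if all constraints are "locally compatible".

The authors of [1] point out that their answer is restricted to their own formalism. Indeed, by [4], their negative examples for unweighted SP disappear on another field. None of these results decides the question for general weights, or excludes all fields in any example.

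Theorem 1 below gives an exact criterion for every instance and all weights. Theorem 2 gives an impossibility result valid for all finite-state fields and all encodings of messages. Theorem 3 classifies the weights that work universally. As consequences, the family of [3] is the only symmetric one for k-SAT under the hypotheses of Theorem 2, and local compatibility is neither necessary nor sufficient for weighted SP to be BP.

## 2. Definitions and results

### Weighted SP

An instance has a finite factor graph $G$. Each variable $v$ has a finite alphabet $\chi_v$. Each constraint $c$ has a scope $V(c)$ of size at least two and a nonempty relation $\Gamma_c\subseteq\prod_{v\in V(c)}\chi_v$.

A *token* at $v$ is a nonempty subset of $\chi_v$. Given tokens $a_u$ for $u\in V(c)\setminus v$, put
$$F_{cv}(a)=\{x_v:\ x\in\Gamma_c,\ x_u\in a_u\text{ for all }u\ne v\}.$$
The nonempty values of $F_{cv}$ form the set $\mathcal F_{cv}$ of *forceable* tokens.

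Let $A_v$ be the real commutative algebra with a basis vector $\delta_s$ for each token $s$, and product
$$\delta_s\delta_t=\delta_{s\cap t},\qquad \delta_\emptyset=0.$$
Its unit is $\delta_{\chi_v}$. Write $|\sigma|$ for the sum of the coordinates of $\sigma\in A_v$, and $[P]$ for the indicator of a statement $P$.

The *weights* are numbers $\omega_v(a|s)\ge0$, indexed by tokens, which vanish unless $a\subseteq s$. We set $\omega_v(a|\emptyset)=0$. The weights are *proper* if $\omega_v(s|s)>0$ for all tokens $s$. Define linear maps
$$\Omega_v\delta_s=\sum_a\omega_v(a|s)\delta_a,\qquad \phi_v(\sigma)=|\Omega_v\sigma|,$$
and write $\phi_v(s)$ for $\phi_v(\delta_s)$. For $\sigma_u\in A_u$, define
$$R_{cv}(\sigma)=\sum_a\Big(\prod_{u\in V(c)\setminus v}(\Omega_u\sigma_u)(a_u)\Big)\,\delta_{F_{cv}(a)}.$$

Weighted SP keeps a message $\rho_{cv}\in A_v$ on each edge. Its update and its summary at $v$ are
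$$\rho'_{cv}=R_{cv}(\sigma)\ \text{ with }\ \sigma_u=\prod_{b\ne c}\rho_{bu},\qquad\qquad M_v=\Omega_v\prod_b\rho_{bv}.$$
Here $b$ ranges over the constraints containing the variable in question. After normalisation, this is the algorithm of [1]. Put $\mu_v=M_v/|M_v|$. Unweighted SP is the case $\Omega_v=\mathrm{id}$.

For each edge, fix a set $\mathcal T_{cv}\supseteq\mathcal F_{cv}$ of *permitted* tokens, on which messages are supported. One may permit all tokens, or only the forceable ones. Let $\mathcal S_{vc}$ be the set of nonempty intersections $\bigcap_{b\neq c}t_b$ with $t_b\in\mathcal T_{bv}$.

### Reductions to BP

A *model* has an arbitrary finite state set $\Theta_e$ on each edge of $G$, and nonnegative factors $f_c(\theta_{\partial c})$ and $g_v(y_v,\theta_{\partial v})$. Here $\partial$ denotes the incident edges, and $y_v$ is a visible token-valued variable, as in [1]. BP and its beliefs are given by
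$$m_{vc}=\sum g_v\prod_{b\ne c}m_{bv},\qquad m'_{cv}=\sum f_c\prod_{u\ne v}m_{uc},\qquad \beta_v(y_v)=\sum_{\theta_{\partial v}}g_v\prod_b m_{bv}.$$
The first two sums run over all arguments except $\theta_{cv}$.

A *piece* $T$ is a finite subtree of the universal cover of $G$ that contains all variables of each of its constraints. Its *boundary edges* join its variables to constraints outside it. Given a message on each boundary edge, passing SP messages towards $v\in T$ defines $M_v$ on $T$.

We consider three meanings of "SP is BP". Each asks for a model and for encodings $E_e$ that turn SP messages into nonnegative vectors on $\Theta_e$.

**(L) Linear reduction.** The $E_e$ are linear. There are positive constants $\kappa$ such that, if $m_{cv}=E_{cv}\rho_{cv}$ on all edges, then $m'_{cv}=\kappa_{cv}E_{cv}\rho'_{cv}$ and $\beta_v=\kappa_vM_v$.

**(E) Edgewise reduction.** The $E_e$ are arbitrary functions of normalised messages. If $m_{cv}=E_{cv}(\rho_{cv})$ on all edges, then $m'_{cv}$ is a positive multiple of $E_{cv}(\rho'_{cv}/|\rho'_{cv}|)$ whenever $\rho'_{cv}\neq0$. Also $\beta_v$ is a positive multiple of $M_v$ whenever $M_v\ne0$.

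**(T) Exactness on trees.** The $E_e$ are arbitrary functions. Take any piece and any strictly positive distributions $\rho_e$ on the sets $\mathcal T_e$ of its boundary edges. Lift the model to the piece, with boundary weights $E_e(\rho_e)$. Then the marginal of $y_v$ is defined and equals $\mu_v$ whenever $M_v\ne0$.

The k-SAT correspondence in [1] has type (L). Clearly (L) implies (E). Also (E) implies (T), by induction towards $v$ and the exactness of BP on trees. We prove existence in the strongest sense, (L), and impossibility in the weakest, (T).

### Main theorems

For $s\in\prod_{u\in V(c)}\mathcal S_{uc}$, write $\delta_s=(\delta_{s_u})_u$ and put
$$N_{cv}(s)=\phi_v\big(\delta_{s_v}R_{cv}(\delta_s)\big).$$
Call $c$ *balanced* if the functions $N_{cv}$, for $v\in V(c)$, are positive constant multiples of one another. We also use the *hitting identity*
$$\sum_{a:\ a\cap t\ne\emptyset}\omega_v(a|s)=\phi_v(s\cap t).\tag{H}$$
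We say that (H) *holds on the edge $cv$* if it holds for all tokens $s$ and all $t\in\mathcal F_{cv}$.

**Theorem 1.** For every instance and all weights, (L) holds if and only if every constraint is balanced. In particular, (L) holds if (H) holds on every edge.

Call a constraint *regular* if its relation projects onto each $\chi_v$ and is not a product of two relations on disjoint nonempty sets of variables. Clauses and colouring constraints are regular. Every variable of a regular constraint has at least two values.

A set $J$ of edges at $v$ is *rich* if there is a partition $\chi_v=\bigsqcup_{e\in J}I_e$, with empty parts allowed, such that $\mathcal T_e$ contains every token that includes $\chi_v\setminus I_e$. A variable is *rich* if its edges form a rich set after any deletion of at most two. Each of the following is sufficient:

- degree at least 3, when all tokens are permitted;
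- degree at least $q+2$, for $q$-colouring;
- at least three occurrences of each sign, for k-SAT.

The last two need only the forceable tokens.

**Theorem 2.** Suppose that all constraints are regular, all variables are rich and all weights are proper. Then (L), (E) and (T) are equivalent. They hold if and only if (H) holds on every edge.

**Theorem 3.** Let $|\chi|\ge2$, and let $\omega$ be weights on $\chi$ with $\omega(\{j\}|\{j\})>0$ for all $j$. Use $\omega$ at every variable. The following are equivalent.

1. (L) holds on every instance over $\chi$, with all tokens permitted.
2. (T) holds on every instance over $\chi$, with only forceable tokens permitted.
3. There are numbers $p(L)\ge0$, indexed by tokens, such that
$$\omega(a|s)=\sum_{L:\ L\cap s=a}p(L).$$

## 3. Proof of Theorem 1

**Necessity.** Fix $c$ and $s$. For each $u\in V(c)$, choose point-mass messages $\rho_{bu}$, $b\ne c$, whose product is $\delta_{s_u}$. Encode them and compute the BP messages $m_{uc}$. For each $v\in V(c)$,
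$$\sum_{\theta_{\partial c}} f_c\prod_{u}m_{uc}=\langle m_{vc},m'_{cv}\rangle=\kappa_{cv}\langle m_{vc},E_{cv}\rho'_{cv}\rangle=\kappa_{cv}\kappa_vN_{cv}(s).$$
The last step holds because the inner product is the total mass of $\beta_v$ when $c$ sends $E_{cv}\rho'_{cv}$. The left side does not depend on $v$, so $c$ is balanced.

**Sufficiency.** We use pairs as states, as in [1,4]. The new ingredient is the constraint factor.

Write $N_{cv}=\alpha_{cv}N_c$ with $\alpha_{cv}>0$. Let $K_{cv}(t|s)$ be the coefficient of $\delta_t$ in $R_{cv}(\delta_s)$; it does not depend on $s_v$. Then
$$\sum_tK_{cv}(t|s)\,\phi_v(s_v\cap t)=\alpha_{cv}N_c(s).\tag{1}$$
Define
$$\Theta_{cv}=\{(s,t)\in\mathcal S_{vc}\times\mathcal T_{cv}:\ \phi_v(s\cap t)>0\},\qquad (E_{cv}\rho)(s,t)=\rho(t),$$
$$g_v\big(y,(s_c,t_c)_c\big)=\omega_v\Big(y\,\Big|\bigcap_c t_c\Big)\prod_c\Big[s_c=\bigcap_{b\ne c}t_b\Big],$$
$$f_c\big((s_v,t_v)_v\big)=N_c(s)^{1-|V(c)|}\prod_{v\in V(c)}K_{cv}(t_v|s),$$
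with $f_c=0$ when $N_c(s)=0$.

Suppose $m_{cv}=E_{cv}\rho_{cv}$ on all edges. In $g_v$ the tokens $t_c$ determine the tokens $s_c$, and all the sets $s_c\cap t_c$ coincide. Hence
$$\beta_v=M_v,\qquad m_{vc}(s,t)=\sigma_v(s)\,\phi_v(s\cap t),$$
where $\sigma_v=\prod_{b\ne c}\rho_{bv}$.

Now compute $m'_{cv}(s_v,t_v)$. By (1), the sum over each $t_u$ with $u\ne v$ contributes a factor $\alpha_{cu}N_c(s)$. These factors cancel the power of $N_c(s)$ in $f_c$, leaving
$$m'_{cv}(s_v,t_v)=\Big(\prod_{u\ne v}\alpha_{cu}\Big)\sum_{(s_u)_{u\neq v}:\ N_c(s)>0}K_{cv}(t_v|s)\prod_{u\ne v}\sigma_u(s_u).$$
Since $\phi_v(s_v\cap t_v)>0$, equation (1) shows that $K_{cv}(t_v|s)=0$ whenever $N_c(s)=0$. So the restriction on the sum can be dropped, and the sum equals $\rho'_{cv}(t_v)$. This proves (L).

**The hitting identity implies balance.** Apply (H) with $t=F_{cv}(a)$; it is trivial when $t=\emptyset$. This gives
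$$N_{cv}(s)=\sum_{(a_u)_{u\in V(c)}}\Big[\Gamma_c\cap\prod_ua_u\ne\emptyset\Big]\prod_u\omega_u(a_u|s_u),$$
which does not depend on $v$. ∎

In this model $m_{cv}(s,t)$ depends only on $t$. Thus BP itself preserves the state-decoupling condition of [1]. Under the hypotheses of Theorem 2, the encodings are injective, because $(\chi_v,t)\in\Theta_{cv}$ for all permitted $t$. The configuration in which every token is the full alphabet then has positive weight, so the model defines a probability distribution.

## 4. A finite model allows only boundedly many normalisers

Throughout this section, $T$ is a piece with at least one constraint, such that:

- its constraints are regular;
- $\omega_w(\{j\}|\{j\})>0$ for all its variables $w$ and values $j$;
- the boundary edges at each of its variables form a rich set.

Let $h_w\in A_w$ be the product of the boundary messages at $w$. The summary $M_v$ is given by a multilinear function of $(h_w)_{w\in T}$, defined on all of $\prod_wA_w$. So is its *normaliser* $D_v=|M_v|$.

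A *solution* will mean an assignment satisfying the constraints in $T$. We use three facts.

**(a)** If $D_v((\delta_{s_w})_w)>0$, then some solution lies in $\prod_ws_w$. Indeed, by induction towards $v$, each value in a token sent with positive weight extends to a solution of the subtree behind that message, within the sets $s_w$.

**(b)** If $x$ is a solution and $h_w=\delta_{\{x_w\}}$ for all $w$, then
$$M_v=\Big(\prod_{w\in T}\omega_w(\{x_w\}|\{x_w\})\Big)\delta_{\{x_v\}}.$$
This follows by the same induction. The coefficient does not depend on $v$.

**(c)** Every value of a variable, and every tuple of a constraint, extends to a solution. This holds because $T$ is a tree and each relation projects onto each alphabet.

Introduce an indeterminate $z_{wj}$ for each $w\in T$ and $j\in\chi_w$. Using the partition in the definition of richness, give the boundary edge $e$ at $w$ the message
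$$\rho_e=\prod_{j\in I_e}\big(\delta_{\chi_w}+z_{wj}\,\delta_{\chi_w\setminus j}\big).$$
It is supported on $\mathcal T_e$, and
$$h_w=\sum_{s\ne\emptyset}\Big(\prod_{j\notin s}z_{wj}\Big)\delta_s.\tag{2}$$
Now $D_v$ becomes a polynomial of degree at most one in each $z_{wj}$. Its coefficients are the values $D_v((\delta_{s_w})_w)$, so the polynomial determines the multilinear form. It is positive at positive $z$.

**Lemma 4.** The polynomial $D_v$ involves every $z_{wj}$ and is irreducible over $\mathbb R$.

*Proof.* For an assignment $x$, let $z^x=\prod_w\prod_{j\ne x_w}z_{wj}$. By (a) and (b), the monomial $z^x$ occurs in $D_v$ exactly when $x$ is a solution. By (c), every indeterminate occurs.

Suppose $D_v=PQ$ with both factors nonconstant. Each indeterminate occurs in exactly one factor. Hence the monomials of $D_v$ are exactly the products of a monomial of $P$ and a monomial of $Q$.

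Suppose that $z_{wi}$ belongs to $P$ and $z_{wj}$ belongs to $Q$. A solution with $x_w=j$ gives a monomial of $P$ containing all of $P$'s indeterminates at $w$. A solution with $x_w=i$ does the same for $Q$. The product of these monomials contains every indeterminate at $w$, which (2) forbids.

So $P$ and $Q$ split the variables of $T$ into two nonempty classes. Considering the monomials $z^x$ shows that the solution set is a Cartesian product over these classes. Since $T$ is connected, some constraint meets both classes. By (c), its relation is a projection of the solution set, and hence also a product. This contradicts regularity. ∎

The next proof begins with a rank bound of the kind familiar from hidden Markov models.

**Lemma 5.** If a model with at most $n$ states per edge is exact on $T$, in the sense of (T), then there are at most $n$ distinct forms among the $D_v$, $v\in T$.

*Proof.* Choose one indeterminate $\zeta$, and call the others $z'$. The indeterminate $\zeta$ enters through a single boundary edge $e$.

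*Rank bound.* Fix strictly positive messages on the other boundary edges. For each strictly positive distribution $\rho_e$, exactness gives
$$\mu_v(y)=\sum_{\theta\in\Theta_e}C_{v,y}(\theta)\,\frac{E_e(\rho_e)(\theta)}{Z(\rho_e)}.$$
Here $C_{v,y}$ does not depend on $\rho_e$, and the partition function $Z$ does not depend on $v$ or $y$. Take finitely many choices of $\rho_e$, and form the matrix of values $\mu_v(y)$ with rows indexed by $(v,y)$ and one column for each choice. This matrix has rank at most $n$.

That conclusion no longer involves the encodings. The $\mu_v$ are invariant under rescaling of messages and continuous wherever $D_v>0$. So the rank bound extends to nonnegative boundary messages at which all $D_v$ are positive. In particular, for each fixed positive $z'$, the functions $\zeta\mapsto\mu_v(y)$ on $(0,\infty)$ span a space of dimension at most $n$.

*Distinct poles.* For each $v$ choose a value $j\in\chi_v$, and let $P_v$ be the polynomial $M_v(\{j\})$. It is nonzero by (b) and (c). It does not involve $z_{vj}$, since that indeterminate deletes $j$ at $v$. By Lemma 4, $D_v$ therefore does not divide $P_v$.

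By (b), two proportional normalisers are equal. So $D_v$ does not divide any $D_u\ne D_v$.

By Lemma 4 and Gauss's lemma, these non-divisibility statements remain true in $\mathbb R(z')[\zeta]$. There $D_v$ has degree one. Its root $\zeta_v\in\mathbb R(z')$ is thus not a root of $P_v$, and differs from $\zeta_u$ whenever $D_u\ne D_v$.

Choose a positive $z'$ at which the leading coefficients are nonzero and these finitely many inequalities still hold. Then $\mu_v(\{j\})=P_v/D_v$ is a rational function of $\zeta$ whose only finite pole is $\zeta_v$. Such functions with distinct poles are linearly independent on any interval. The rank bound completes the proof. ∎

## 5. Proof of Theorem 2

The next lemma recovers (H) from an identity that is weaker in form than balance.

**Lemma 6.** Let $u\ne v$ lie in $V(c)$, and let the weights on $V(c)$ be proper. Suppose that some linear functional $\psi$ on $A_u$ satisfies
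$$\phi_v\big(\sigma_vR_{cv}(\sigma)\big)=\psi\big(\sigma_uR_{cu}(\sigma)\big)\qquad\text{for all }\sigma\in\prod_{w\in V(c)}A_w.\tag{3}$$
Then (H) holds on $cv$.

*Proof.* Each $\Omega_w$ is triangular with respect to inclusion and has a positive diagonal. So $\tau_w(a)=\Omega_w^{-1}\delta_a$ exists and is supported on subsets of $a$. Consequently
$$\tau_w(a)\,\delta_t=\tau_w(a)\,\delta_{a\cap t}.\tag{4}$$
Put $B(a,t)=\phi_v(\tau_v(a)\delta_t)$. If $a\cap t=\emptyset$, then $B(a,t)=0$. If $a\subseteq t$, then $B(a,t)=\phi_v(\tau_v(a))=|\delta_a|=1$.

Let $t\in\mathcal F_{cv}$, and choose tokens $(a_w)_{w\ne v}$ with $F_{cv}(a)=t$. For any token $a_v$, substitute $\sigma_w=\tau_w(a_w)$ in (3). By (4),
$$B(a_v,t)=\psi\big(\tau_u(a_u)\,\delta_{a_u\cap F_{cu}(a)}\big).$$
The set $a_u\cap F_{cu}(a)$ is the projection to $u$ of $\Gamma_c\cap\prod_wa_w$. If $a_v$ meets $t$, replacing $a_v$ by $a_v\cap t$ does not change $\Gamma_c\cap\prod_wa_w$. Hence $B(a_v,t)=B(a_v\cap t,t)=1$.

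Thus $B(a,t)=[a\cap t\ne\emptyset]$ for all tokens $a$. Multiply by $\omega_v(a|s)$ and sum over $a$. Since $\sum_a\omega_v(a|s)\tau_v(a)=\delta_s$, the result is (H). ∎

We prove necessity in a local form. A closed walk is called *non-backtracking* if its periodic repetition never immediately reverses an edge.

**Proposition 7.** Let a closed non-backtracking walk in $G$ begin with the step $v\to c$. Suppose that the constraints on the walk are regular, and that all their variables are rich and have proper weights. If (T) holds, then (H) holds on $cv$.

*Proof.* Let the model have at most $n$ states per edge. Lift $n$ repetitions of the walk to a path in the universal cover. Let $v_0,\dots,v_n$ be the copies of $v$ at the ends of the repetitions. Add the remaining variables of the constraints on the path to obtain a piece $T$.

Each variable of $T$ has at most two non-boundary edges, so Section 4 applies. By Lemma 5, $D_{v_i}=D_{v_j}$ for some $i<j$.

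Write the start of the path from $v_i$ to $v_j$ as $v,c,u,b$. Set $h_w=\delta_{\chi_w}$ for all $w\notin V(c)$. For $w\in V(c)$, let $\xi_w$ be the message reaching $w$ from its other constraint in $T$, or $\delta_{\chi_w}$ if there is none.

The vector $\xi_w$ is nonnegative and does not depend on the remaining inputs. By regularity and properness, $\xi_w(\chi_w)>0$. Multiplication by $\xi_w$ is triangular, with diagonal entries $\sum_{t\supseteq s}\xi_w(t)>0$. So $\xi_w$ is invertible in $A_w$, and $\sigma_w=h_w\xi_w$ ranges over all of $A_w$.

On one hand, $D_{v_i}=\phi_v(\sigma_vR_{cv}(\sigma))$. On the other, $D_{v_j}$ is a fixed linear function of the message from $u$ to $b$, which is
$$\Omega_u\big(h_uR_{cu}(\sigma)\big)=\Omega_u\big(\xi_u^{-1}\sigma_uR_{cu}(\sigma)\big).$$
This gives (3), and Lemma 6 applies. ∎

*Proof of Theorem 2.* By Theorem 1, (H) on every edge implies (L), and hence (E) and (T).

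Conversely, assume (T). Every vertex of $G$ has degree at least two. Order the edges at each vertex cyclically, and let a walk that arrives on one edge leave on the next. This rule permutes the directed edges, and its orbits are closed non-backtracking walks. So Proposition 7 applies to every edge. ∎

## 6. Proof of Theorem 3

**3 ⇒ 1.** For all tokens $s$ and $t$, both sides of (H) equal $\sum_{L:\,L\cap s\cap t\ne\emptyset}p(L)$. Apply Theorem 1.

**1 ⇒ 2.** Restrict the encodings.

**2 ⇒ 3.** We first prove (H) for all tokens $s$ and $t$. It is trivial for $t=\chi$, so fix $t\ne\chi$.

Take a triangle of variables, and put the regular constraint "$x\in t$ or $x'\in t$" on each side. Join each triangle variable to $|\chi|$ new variables by inequality constraints. An inequality constraint can force $\chi$ and each $\chi\setminus j$. Therefore Section 4 applies to any path that winds around the triangle.

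On a long enough path, Lemma 5 gives two copies $v,v'$ of the same variable with $D_v=D_{v'}$. Let $u$ be the next variable after $v$ towards $v'$. Set $h_v=\delta_s$. At every other variable $w$ set $h_w=\delta_{\{x_w\}}$, with $x_u\notin t$ and all remaining $x_w\in t$. Let
$$C=\prod_{w\ne v}\omega(\{x_w\}|\{x_w\})>0.$$

When messages flow towards $v$, the constraint between $u$ and $v$ forces $t$, and the other side imposes no restriction. Hence $D_v=C\phi(s\cap t)$.

When messages flow towards $v'$, the variable $v$ sends the token $a$ with weight $\omega(a|s)$. The value $x_u$ survives exactly when $a$ meets $t$, and all later values then survive. Hence $D_{v'}=C\sum_{a\cap t\ne\emptyset}\omega(a|s)$. This proves (H).

Now put $p=\Omega\delta_\chi$, that is, $p(L)=\omega(L|\chi)$. Identity (H) with $s=\chi$ gives $\phi(r)=\sum_{L\cap r\ne\emptyset}p(L)$ for every $r$. So the two measures $\Omega\delta_s$ and $p\,\delta_s$ give the same mass, namely $\phi(s\cap t)$, to the tokens that meet $t$.

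Taking complements, they give the same mass to the tokens contained in any given set. Möbius inversion yields $\Omega\delta_s=p\,\delta_s$, which is statement 3. ∎

## 7. Consequences

**An interpolation for every constraint problem.** The weights of Theorem 3 multiply the incoming messages by a fixed survey $p$ over lists of allowed values. Fixed external surveys were used algorithmically by Battaglia, Braunstein, Chavas and Zecchina [5]. Theorem 3 shows that they are the only weightings that always give BP.

In particular, take $p(\chi)=\gamma$, $p(\{j\})=1-\gamma$ for all $j$, and $p=0$ otherwise. The resulting algorithm is BP on every instance over every alphabet. It is ordinary SP at $\gamma=1$ and plain BP at $\gamma=0$. On k-SAT it is the family SP(γ), in the form given in [1].

**k-SAT.** Suppose that every variable occurs at least three times with each sign, and that the weights are proper. By Theorem 2, weighted SP is BP exactly when
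$$\omega_v(\{j\}|\{j\})=\omega_v(\{j\}|\chi)+\omega_v(\chi|\chi)\qquad\text{for all }v\text{ and }j\in\{0,1\}.$$
For sign-symmetric weights normalised by $\omega_v(\{j\}|\{j\})=1$, this is precisely the family of [3], with $\gamma$ allowed to depend on $v$. For example, the rule "an unconstrained variable sends $0$, $1$ or $*$, each with probability $1/3$" is not BP on any finite-state model.

**Colouring.** Use the same proper weights at every vertex, and suppose that the graph has a cycle whose vertices all have degree at least $q+2$. The forceable tokens are $\chi$ and the sets $\chi\setminus j$. By Theorem 1 and Proposition 7, weighted SP is BP exactly when
$$\omega(\{j\}|s)=\phi(s)-\phi(s\setminus j)\qquad\text{for all tokens }s\text{ and }j\in s.$$
This class is strictly larger than that of Theorem 3. For $q=3$, let $\omega(s|s)=3$ for $|s|\le2$, let $\omega(\chi|\chi)=\omega(\{j\}|\chi)=1$, and let all other weights vanish. The displayed identity holds. A list representation would require $\omega(\{1\}|\{1,2\})\ge p(\{1\})=1$, which is false.

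**Almost all weights fail.** A regular constraint can force some $t\ne\chi_v$, since otherwise $\chi_v$ would split off as a factor of its relation. For this $t$ and $s=\chi_v$, only the left side of (H) contains $\omega_v(\chi_v|\chi_v)$. So on every instance with regular constraints and rich variables, the weights for which SP is BP have Lebesgue measure zero.

**Local compatibility does not decide the question.** Both k-SAT and 3-colouring are locally compatible [1], yet almost all weights fail on their instances with rich variables. The weights of Theorem 3 succeed on every instance, including those that are not locally compatible.

## 8. Scope

Theorem 1 has no structural hypotheses. The converse for nonlinear encodings is proved only under the hypotheses of Proposition 7 or Theorem 3, and only for finite state sets.

Richness cannot simply be dropped from Theorem 2. Take a k-SAT formula with only positive literals, permit only forceable tokens, and use the same weights everywhere. Then each $s_u$ is $\chi$ or $\{1\}$, and
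$$N_{cv}(s)=\prod_u\phi(s_u)-[\text{all }s_u=\chi]\ \omega(\{0\}|\chi)^{k-1}\big(\phi(\chi)-\phi(\{1\})\big).$$
This does not depend on $v$. By Theorem 1, all such weights admit a linear reduction, whether or not (H) holds.

## References

1. R. Tu, Y. Mao and J. Zhao, *Is SP BP?*, arXiv:0801.4571.
2. A. Braunstein and R. Zecchina, *Survey propagation as local equilibrium equations*, J. Stat. Mech. (2004); arXiv:cond-mat/0312483.
3. E. Maneva, E. Mossel and M. J. Wainwright, *A new look at survey propagation and its generalizations*, J. ACM 54(4) (2007); arXiv:cs/0409012.
4. M. Mézard and A. Montanari, *Information, Physics, and Computation*, Oxford University Press, 2009.
5. D. Battaglia, A. Braunstein, J. Chavas and R. Zecchina, *Source coding by efficient selection of ground states clusters*, arXiv:cond-mat/0412652.
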